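\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[left=3.5cm,right=3.5cm]{geometry}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\newcommand{\val}{\operatorname{val}}
\newcommand{\loss}{\operatorname{loss}}

\begin{document}
\title{Integrality Gap of 10/3 for Santa Claus: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \textsc{Santa Claus} problem asks for a distribution of indivisible items among players, each of whom accepts only some of the items, that maximizes the smallest total value received. Boehmer and Huang recently bounded the integrality gap of its configuration LP by $3.4$, refining a topological analysis of Haxell and Szab\'o.

We give a shorter proof, which yields the stronger bound $10/3$. It relies only on the topological Hall theorem and on Meshulam's theorem on deleting and exploding edges. We compare the connectivity of the allocation graph with the optimum of a single packing LP, and examine an extreme point of this LP in a minimal counterexample. Its support consists of sets of two or three items, and a counting argument then leads to a contradiction. No dual solutions and no spectral bounds are needed.
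\end{abstract}

\section{Introduction}
An instance of the \textsc{Santa Claus} problem, also called restricted \textsc{Max-Min Allocation}, consists of a finite set $P$ of players, a finite set $I$ of items with values $a:I\to\mathbb{R}_{\ge0}$, and a set $R_p\subseteq I$ of acceptable items for each player $p$. An \emph{allocation} gives pairwise disjoint sets $A(p)\subseteq R_p$ to the players. We write ${\sf OPT}$ for the maximum of $\min_{p}\sum_{i\in A(p)}a(i)$ over all allocations.

The standard relaxation is the \emph{configuration LP} of Bansal and Sviridenko~\cite{BS}. For a target $T$, let $\mathcal{C}(T,p)$ be the family of subsets of $R_p$ with total value at least $T$. These sets are the \emph{configurations} of $p$. The LP asks for weights $x_{p,C}\ge0$, for $p\in P$ and $C\in\mathcal{C}(T,p)$, such that
\begin{equation}\tag{CLP}\label{clp}
\sum_{C\in\mathcal{C}(T,p)}x_{p,C}\ge1\quad(p\in P),
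\qquad\qquad
\sum_{p\in P}\ \sum_{C\in\mathcal{C}(T,p):\,i\in C}x_{p,C}\le1\quad(i\in I).
\end{equation}
If $T^*$ is the largest feasible target, then ${\sf OPT}\le T^*$. The \emph{integrality gap} is the worst-case ratio $T^*/{\sf OPT}$.

\paragraph{Earlier bounds and our contribution.}
The gap is known to be at least $2$~\cite{CTW}. Table~\ref{tab} lists the successive upper bounds. Those from $4$ down to $3.808$ build on the augmenting trees of Haxell~\cite{Hax}. Haxell and Szab\'o~\cite{HS} replaced the trees by a topological argument, and Boehmer and Huang~\cite{BH} refined it to reach $3.4$. We prove the following strengthening of their result.

\begin{table}[h]
\centering
\caption{Upper bounds on the integrality gap of \eqref{clp}.}\label{tab}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l@{\qquad}l}
\hline
Reference & Bound\\\hline
Bansal and Sviridenko~\cite{BS} & $O(\log\log|P|/\log\log\log|P|)$\\
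Feige~\cite{Fei} & $O(1)$\\
Asadpour, Feige and Saberi~\cite{AFS} & $4$\\
Jansen and Rohwedder~\cite{JR}, Cheng and Mao~\cite{CM18} & $23/6\approx3.833$\\
Cheng and Mao~\cite{CM19} & $3.808$\\
Haxell and Szab\'o~\cite{HS} & $53/15\approx3.533$\\
Boehmer and Huang~\cite{BH} & $3.4$\\
\textbf{This paper} & $\mathbf{10/3\approx3.333}$\\\hline
\end{tabular}
\end{table}

\begin{theorem}\label{th:main}
If \eqref{clp} is feasible for the target $T$, then some allocation gives every player a value of at least $3T/10$. In particular, the integrality gap is at most $10/3<3.4$.
\end{theorem}

As in~\cite{BH,HS}, the proof does not find the allocation in polynomial time.

\paragraph{Our technique.}
We work in the framework of Haxell and Szab\'o. An allocation is an independent transversal of a certain graph $H$. By the topological Hall theorem, it is enough to bound from below a connectivity parameter $\eta$ of subgraphs of $H$. Meshulam's theorem gives such bounds by counting \emph{explosions} of edges.

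Boehmer and Huang choose the explosions by six rules and treat the remaining graph with a spectral theorem of Aharoni, Berger and Meshulam~\cite{ABM}. They then modify the item values and take a convex combination of the bounds from two dual solutions. They also import Theorem~4.1 and Lemma~5.2 of~\cite{HS}. Even their simpler argument for the bound $3.5$ needs the spectral theorem and the first of these two results.

We replace all of this by one inequality, Proposition~\ref{prop:main}. Scale the values so that each player needs value $1$, and let $\tau(D)$ be the least value that must be removed from a set $D$ to bring it below $1$. The inequality says that a fractional packing of sets, each weighted by $\tau$, is worth at most $\frac73\eta$. Since it concerns all packings, we may choose an \emph{extreme point} of the packing LP in a minimal counterexample. An extreme point has a small support, so some of its sets carry large weight. Exploding at such a set is cheap, because a set cannot lose more than it is worth.

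Several ingredients come from earlier work, although we prove all that we need of them. Haxell and Szab\'o account for explosions by the value of a covering set of items, and they introduced short sequences of explosions that are cheaper on average than single ones. Lemmas~\ref{lem:edge} and~\ref{lem:exhaust} are versions of these ideas. The proof of Lemma~\ref{lem:exhaust} also uses the idea of dominating an independent set, due to Aharoni and Haxell~\cite{AH}. The insight that the two-item sets left at the end should be handled fractionally is due to Boehmer and Huang. Counting the support of an extreme point is a standard tool for hypergraph matchings; see F\"uredi~\cite{Fur} and Chan and Lau~\cite{CL}. Our contribution is the packing inequality and its proof by extreme points.

\paragraph{Related work.}
It is NP-hard to approximate \textsc{Santa Claus} within a factor less than $2$~\cite{BD}, while the factor $4+\varepsilon$ is achievable in polynomial time~\cite{CM19,DRZ}. Since $T^*$ can be approximated to any fixed accuracy~\cite{BS}, Theorem~\ref{th:main} allows one to estimate ${\sf OPT}$ within a factor of $10/3+\varepsilon$ in polynomial time. If all values lie in $\{1,\varepsilon\}$, the gap is at most $3$~\cite{CTW}, and smaller in most cases~\cite{HS}.

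\paragraph{Roadmap.}
Section~\ref{sec:pre} sets up the allocation graph and states the two theorems that we use without proof. Section~\ref{sec:proof} states the packing inequality, deduces Theorem~\ref{th:main} from it, and then proves it.

\section{Preliminaries}\label{sec:pre}
\paragraph{Notation and scaling.}
We write $a(S)=\sum_{i\in S}a(i)$, and use $S-S'$ and $S-i$ for set differences. Theorem~\ref{th:main} is trivial for $T=0$, so we scale the values to have $T=10/3$. Every player must then receive value at least $1$.

An item is \emph{fat} if its value is at least $1$. From now on, \emph{we reset the value of every fat item to $7/3$}. This does not change which sets have value at least $1$. We keep the original configurations, so each of them contains a fat item or has value at least $10/3$.

A \emph{bundle} is an inclusion-minimal set of items of value at least $1$. Thus every proper subset of a bundle has value less than $1$. A fat item forms a bundle by itself and lies in no other bundle. A bundle without fat items has value less than $2$.

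\paragraph{Independent transversals.}
For $D\subseteq R_p$, the symbol $D^p$ denotes the set $D$ labelled with its owner $p$. The \emph{allocation graph} $H$ has a vertex $v^p$ for every player $p$ and every bundle $v\subseteq R_p$. Two vertices $v^p$ and $w^q$ are adjacent if $p\ne q$ and $v\cap w\ne\emptyset$. For $Q\subseteq P$, let $H|_Q$ be the subgraph induced by the vertices whose owner is in $Q$. An \emph{independent transversal} is an independent set with one vertex of each player. It gives an allocation in which every player has value at least $1$.

\paragraph{The connectivity parameter $\eta$.}
The independent sets of a graph $G$ form a simplicial complex. Let $\eta(G)$ be the least $k\ge0$ for which this complex has nonzero reduced rational homology in dimension $k-1$, and let $\eta(G)=\infty$ if there is no such $k$. If $G$ has an isolated vertex, then the complex is a cone and $\eta(G)=\infty$. Apart from this fact and $\eta\ge0$, we only need the following two theorems; see also~\cite[Section~2.2]{HS}. The first holds for every graph with a partitioned vertex set, and we state it for $H$.

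\begin{theorem}[Topological Hall theorem~\cite{AH,Mes01,Mes03}]\label{th:hall}
If $\eta(H|_Q)\ge|Q|$ for every $Q\subseteq P$, then $H$ has an independent transversal.
\end{theorem}

Let $e$ be an edge of a graph $G$. \emph{Deleting} $e$ gives the graph $G-e$ on the same vertices. \emph{Exploding} $e$ gives the graph $G\divideontimes e$, in which the two ends of $e$ and all their neighbours are removed. The edge is \emph{deletable} if $\eta(G-e)\le\eta(G)$, and \emph{explodable} if $\eta(G\divideontimes e)\le\eta(G)-1$.

\begin{theorem}[Meshulam~\cite{Mes03}]\label{th:mesh}
Every edge of a graph is deletable or explodable.
\end{theorem}

In a \emph{DE-sequence}, each step deletes a deletable edge or explodes an explodable edge of the current graph. If a DE-sequence with $k$ explosions leads from $G$ to $G'$, then $\eta(G')\le\eta(G)-k$. In particular, if $\eta(G)$ is finite, then neither $G$ nor $G'$ has an isolated vertex.

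\subsection{Some observations}
For a set $D$ of items, define
\[
\tau(D)=\min\{a(Y)\mid Y\subseteq D,\ a(D-Y)<1\}.
\]
Equivalently, $\tau(D)$ is the least value of a set that meets every bundle inside $D$.

\begin{observation}\label{obs:tau}
\begin{enumerate}
\item[(i)] $\tau(C)\ge7/3$ for every configuration $C$.
\item[(ii)] $\tau(D)-\tau(D-W)\le a(D\cap W)$ for all $D,W\subseteq I$.
\item[(iii)] Replacing $D$ by the union of the bundles inside $D$ does not change $\tau(D)$.
\end{enumerate}
\end{observation}
\begin{proof}
For (i), let $a(C-Y)<1$. Then $Y$ contains every fat item of $C$, and if there is none, $a(Y)>10/3-1$. For (ii), remove from $D$ first $D\cap W$ and then an optimal set for $D-W$. For (iii), both sets contain the same bundles.\qed
\end{proof}

\section{An integrality gap of 10/3}\label{sec:proof}
\begin{definition}[Packing]
Let $G$ be a subgraph of $H$, not necessarily induced. A labelled set $D^p$ is \emph{intact} in $G$ if $v^p\in V(G)$ for every bundle $v\subseteq D$. A \emph{packing in $G$} assigns a weight $x_{p,D}\ge0$ to each intact set $D^p$, so that the \emph{load} $\sum_{D^p:\,i\in D}x_{p,D}$ of every item $i$ is at most $1$. Its \emph{worth} is
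\[
\val(x)=\sum_{D^p}x_{p,D}\,\tau(D).
\]
\end{definition}

\begin{proposition}\label{prop:main}
For every subgraph $G$ of $H$ and every packing $x$ in $G$, we have $\val(x)\le\frac73\,\eta(G)$.
\end{proposition}

\noindent\emph{Proof of Theorem~\ref{th:main}.}
Let $Q\subseteq P$. A solution of \eqref{clp}, restricted to the players in $Q$, is a packing in $H|_Q$. By Observation~\ref{obs:tau}(i), its worth is at least $\frac73|Q|$. Proposition~\ref{prop:main} gives $\eta(H|_Q)\ge|Q|$, so Theorem~\ref{th:hall} provides the allocation.\qed

\medskip
The rest of this section proves Proposition~\ref{prop:main}.

\subsection{A minimal counterexample}
Suppose that the proposition fails, and let $G$ be a counterexample that minimizes $|V(G)|+|E(G)|$. Then $\eta(G)$ is finite, so $G$ has no isolated vertex. Moreover, \emph{every edge of $G$ is explodable}. Indeed, $G-e$ has the same packings as $G$, so it would be a smaller counterexample if $e$ were deletable.

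By Observation~\ref{obs:tau}(iii), we lose no worth by considering only packings that put all their weight on nonempty unions of bundles. These packings form a polytope. Fix an extreme point $x$ of it that has maximum worth. Then $\val(x)>\frac73\eta(G)\ge0$, so $x\ne0$. We call $D^p$ a \emph{support set} if $x_{p,D}>0$.

The \emph{loss} of a set $W\subseteq I$ is the worth that disappears when its items are taken away:
\[
\loss(W)=\sum_{D^p}x_{p,D}\,\bigl(\tau(D)-\tau(D-W)\bigr).
\]
We have two upper bounds on it:
\begin{align}
\loss(W)&\le\loss(S)+a(W-S)&&\text{if $S\subseteq W$},\label{eq:add}\\
\loss(S)&\le x_{p,D}\,\tau(D)+(1-x_{p,D})\,a(S)&&\text{if $D^p$ is a support set and $S\subseteq D$}.\label{eq:own}
\end{align}
For \eqref{eq:add}, apply Observation~\ref{obs:tau}(ii) to each $D-S$ and use that all loads are at most $1$. The case $S=\emptyset$ reads $\loss(W)\le a(W)$. For \eqref{eq:own}, the term of $D^p$ is at most $x_{p,D}\,\tau(D)$. The other support sets put a load of at most $1-x_{p,D}$ on each item of $S$, and we apply Observation~\ref{obs:tau}(ii) to them.

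The minimality of $G$ gives a lower bound on the loss.

\begin{lemma}\label{lem:loss}
Let a DE-sequence with $k\ge1$ explosions lead from $G$ to $G'$, and let $W\subseteq I$. If $(D-W)^p$ is intact in $G'$ for every support set $D^p$, then $\loss(W)>\frac73k$. This is the case, in particular, if $W\supseteq v\cup w$ for every exploded edge $(v^p,w^q)$.
\end{lemma}
\begin{proof}
Moving the weight of each $D^p$ to $(D-W)^p$ gives a packing in $G'$. Since $G'$ is smaller than $G$,
\[
\val(x)-\loss(W)\le\tfrac73\,\eta(G')\le\tfrac73\,(\eta(G)-k)<\val(x)-\tfrac73k.
\]
For the last statement, note that exploding $(v^p,w^q)$ only removes vertices whose bundles meet $v\cup w$.\qed
\end{proof}

\begin{lemma}\label{lem:edge}
Every edge $(v^p,w^q)$ of $G$ satisfies $|v\cap w|=1$. Every vertex $v^p$ of $G$ satisfies $a(v)>\frac43$, and $\frac13<a(i)<1$ for all $i\in v$.
\end{lemma}
\begin{proof}
Every vertex lies on an edge, so consider an edge $(v^p,w^q)$. It is explodable, and Lemma~\ref{lem:loss} gives $a(v\cup w)\ge\loss(v\cup w)>\frac73$. If $v$ and $w$ shared two items $i\ne j$, then $v\cup w=(v-i)\cup(w-j)$ would have value less than $2$. If $v$ contained a fat item, then $v=w$ would have value exactly $\frac73$. So neither happens. Finally, $a(v)=a(v\cup w)-a(w-v)>\frac43$, and $a(i)=a(v)-a(v-i)>\frac13$ for $i\in v$.\qed
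\end{proof}

\subsection{The structure of the support}
We next explode all the bundles that one player has inside a given set. Call a set $S$ \emph{robust} if any two of its items lie in a common bundle inside $S$, but no item lies in all bundles inside $S$. For example, a set of three items in which every pair is a bundle is robust.

\begin{lemma}\label{lem:exhaust}
Let $S^p$ be intact in $G$, and suppose that $S$ contains a bundle. Then:
\begin{enumerate}
\item[(i)] $\loss(S)>\frac43$;
\item[(ii)] if $S$ is robust, then $\loss(S)>\frac83$;
\item[(iii)] $S$ is not a set of four items in which every pair is a bundle.
\end{enumerate}
\end{lemma}
\begin{proof}
We build a DE-sequence starting from $G$. As long as some vertex $v^p$ with $v\subseteq S$ remains, choose an edge at it. Such an edge exists because $\eta(G)$ is finite. Delete the edge if it is deletable, and explode it otherwise. Let $(v_t^p,w_t^{q_t})$, for $t=1,\dots,k$, be the exploded edges; clearly $k\ge1$.

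Every vertex $v^p$ with $v\subseteq S$ is removed by some explosion, say the $t$-th. Vertices of the same player are never adjacent, so $v^p$ is a neighbour of $w_t^{q_t}$. Hence, by Lemma~\ref{lem:edge},
\begin{equation}\label{eq:dom}
\text{every bundle inside $S$ meets some $w_t$ in exactly one item.}
\end{equation}
Let $W=S\cup w_1\cup\dots\cup w_k$. Lemma~\ref{lem:loss} gives $\loss(W)>\frac73k$. Each $w_t$ meets $S$, so $a(w_t-S)<1$. By \eqref{eq:add},
\[
\loss(S)\ge\loss(W)-a(W-S)>\tfrac73k-k=\tfrac43k,
\]
which proves (i).

For (ii), it suffices to show $k\ge2$. If $k=1$, then $w_1$ meets every bundle inside $S$ in exactly one item. Any two items of $S$ share such a bundle, so $w_1\cap S$ is a single item. This item lies in all bundles inside $S$, contradicting robustness.

For (iii), suppose that $S$ is such a set. Then $\loss(S)\le a(S)<4$, so $k\le2$. By \eqref{eq:dom}, the four sets $\{t\mid i\in w_t\}$, for $i\in S$, are distinct. Therefore $k=2$, and each $w_t$ contains exactly two items of $S$. These two items form a bundle, so $w_t\subseteq S$ by the minimality of $w_t$. Thus $W=S$ and $\loss(S)>\frac{14}3>4$, a contradiction.\qed
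\end{proof}

\begin{lemma}\label{lem:support}
Every support set $D^p$ is either a \emph{pair}, with $|D|=2$ and $x_{p,D}<\frac23$, or a \emph{triple}, with $|D|=3$ and $x_{p,D}<\frac13$.
\end{lemma}
\begin{proof}
The set $D$ is a nonempty union of bundles, all of which give vertices of $G$. By Lemma~\ref{lem:edge}, its items have values in $(\frac13,1)$, and so $|D|\ge2$. Call an item of $D$ \emph{large} if its value is at least $\frac23$, and \emph{small} otherwise. Then:
\begin{itemize}
\item A large item forms a bundle with any other item of $D$.
\item Two small items have total value less than $1$. Otherwise they would form a bundle of value less than $\frac43$, contradicting Lemma~\ref{lem:edge}.
\item Consequently, any three small items form a bundle, of value less than $\frac32$.
\end{itemize}

Suppose that $|D|\ge4$. By Lemma~\ref{lem:exhaust}(iii), $D$ has a small item. If it has at most two, let $S$ consist of one small and two large items. Otherwise, let $S$ consist of three small items and any fourth item. By the three facts above, $S$ is robust and $a(S)<\frac83$ in both cases. This contradicts Lemma~\ref{lem:exhaust}(ii), as $\loss(S)\le a(S)$.

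So $|D|\in\{2,3\}$. Write $\xi=x_{p,D}\le1$. We compare Lemma~\ref{lem:exhaust} with \eqref{eq:own}.
\begin{itemize}
\item If $|D|=2$, then $\tau(D)<1$. Hence $\frac43<\loss(D)\le\xi+2(1-\xi)$, and $\xi<\frac23$.
\item If $|D|=3$ and two items are large, then $D$ is robust and $\tau(D)<2$. Hence $\frac83<\loss(D)\le2\xi+3(1-\xi)$, and $\xi<\frac13$.
\item If $|D|=3$ and two items are small, then removing the third item shows that $\tau(D)<1$. One of the two small items has value less than $\frac12$. It lies in a bundle $v\subseteq D$, and $a(v)<\frac32$ by minimality. Hence $\frac43<\loss(v)\le\xi+\frac32(1-\xi)$, and $\xi<\frac13$.\qed
\end{itemize}
\end{proof}

\subsection{The last explosion}
Call an item \emph{tight} if its load is exactly $1$. We now use that $x$ is an extreme point.

\begin{lemma}\label{lem:count}
Some tight item lies in exactly two support sets, and both of them are pairs.
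\end{lemma}
\begin{proof}
At an extreme point, the number of positive variables is at most the number of tight constraints other than nonnegativity. So there are at least as many tight items as support sets, and there is at least one support set. Let each support set $D^p$ give $1/|D|$ to each of its items. Then some tight item $i$ receives at most $1$ in total. Thus $i$ lies in two pairs and no triple, or in one pair and at most one triple, or in no pair and at most three triples. In the last two cases, its load would be less than $1$ by Lemma~\ref{lem:support}.\qed
\end{proof}

\noindent\emph{Proof of Proposition~\ref{prop:main}.}
Let $i$ be the item from Lemma~\ref{lem:count}. Let $v^p$ and $u^q$ be its two support sets, with $v=\{i,j\}$ and $u=\{i,h\}$. Both $v$ and $u$ are bundles, so $v^p$ and $u^q$ are vertices of $G$.

Suppose first that they are adjacent in $G$. Then $j\ne h$ by Lemma~\ref{lem:edge}. The other support sets avoid $i$, and they put loads of at most $1-x_{p,v}$ on $j$ and $1-x_{q,u}$ on $h$. As in \eqref{eq:own},
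\[
\loss(v\cup u)\le x_{p,v}\,\tau(v)+x_{q,u}\,\tau(u)+(1-x_{p,v})\,a(j)+(1-x_{q,u})\,a(h)\le2,
\]
because $\tau(v)$, $\tau(u)$, $a(j)$ and $a(h)$ are all less than $1$. This contradicts Lemma~\ref{lem:loss}, applied to the explosion of $(v^p,u^q)$.

Suppose now that they are not adjacent. Choose a neighbour $w^r$ of $v^p$ in $G$, with $j\in w$ if such a neighbour exists, and explode $(v^p,w^r)$. We claim that $(D-w)^s$ remains intact for every support set $D^s$. If not, some vertex $y^s$ with $y\subseteq D-w$ is removed. Since $y$ is disjoint from $w$, the vertex $y^s$ is neither an end of the exploded edge nor a neighbour of $w^r$. So it is a neighbour of $v^p$, and $y$ contains $j$ or $i$.
\begin{itemize}
\item If $j\in y$, then $j\in w$ by the choice of $w$. But $y$ and $w$ are disjoint.
\item If $i\in y$, then $D^s$ is $v^p$ or $u^q$, and $y=D$. But neither of these vertices is a neighbour of $v^p$.
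\end{itemize}
This proves the claim, so Lemma~\ref{lem:loss} gives $a(w)\ge\loss(w)>\frac73$. However, $w$ is a bundle without fat items by Lemma~\ref{lem:edge}, so $a(w)<2$. This contradiction completes the proof.\qed

\paragraph{Open problems.}
The integrality gap of \eqref{clp} lies between $2$ and $10/3$. Does Proposition~\ref{prop:main} remain true when $7/3$ is replaced by $2$, both in the inequality and as the value of a fat item? This would bound the gap by $3$. It would also be interesting to turn the proof into a polynomial-time algorithm.

\medskip
\noindent\textbf{AI disclosure.} The proofs and the text of this article were produced by an AI system.

\end{document}
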